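# Interference Networks with Random User Activity: Exact Mixed-Delay Regions and a Phase Transition in Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interference networks in which each user is active with probability $\rho$ and the traffic is partly delay-sensitive and partly delay-tolerant. Only delay-tolerant messages can use the $D$ available rounds of cooperation between neighboring cells. For unlimited $D$ and almost all channel gains, we determine the exact multiplexing gain (MG) region of every network, with and without transmitter cooperation.

We then bound the per-user MG that is lost when $D$ is finite. In the hexagonal network with inactive cells asleep, this loss undergoes a phase transition at $\rho=1/2$. It is $e^{-\Theta(D)}$ below the threshold and $\Theta(1/D)$ above it. At the threshold it is $D^{-2/\beta+o(1)}$, where $\beta$ is the shortest-path exponent of critical percolation. If inactive receivers listen and cooperate instead, the transition disappears, and the loss is $\rho^{(7/5+o(1))D^2}$ for every $\rho<1$. All converses hold for arbitrary codes.

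## I. Introduction

Cellular networks that serve many intermittent devices carry ultra-reliable low-latency (URLLC) traffic alongside enhanced mobile broadband (eMBB) traffic. Cooperation between cells can remove interference, but it takes time that URLLC messages do not have. Nikbakht, Wigger, Shamai, Gorce and Poor [1] proposed a model that combines these features, and used it to ask two questions. What does URLLC traffic cost? How many cooperation rounds does a partly active network need? We answer the first for every network with unlimited cooperation, and the second for the two-dimensional hexagonal network.

### A. Random User Activity

Multi-cell processing with random activity was analyzed for linear networks in [2], [3]. Mixed delays were added in [4], which settles Wyner's soft-handoff network. For Wyner's symmetric linear network, [1] gives inner and outer bounds. It observes that few rounds suffice at moderate activity, because long runs of active users are rare. It also suggests that inactive cells can sleep at little cost [1, Remark 2].

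For the hexagonal network, [1] gives only inner bounds, and only for $D=\infty$. We know of no converse for this network under random activity. The obstacle is that the active cells no longer form intervals. They form irregular percolation clusters, which are unbounded when $\rho>1/2$. Disjoint paths in percolation were used in [5] to construct routing schemes. Here they will provide converses.

### B. Heterogeneous Delay Traffic and Limited Cooperation

The effect of a limited cooperation range is well understood on linear networks [6], [7]. The mixed-delay schemes of [1], [8] silence some users so that the others fall into small groups. They schedule URLLC messages in non-adjacent cells and precancel eMBB interference in one round of transmitter cooperation. In the hexagonal network this gives each URLLC user an MG of $1/3$.

Without eMBB traffic, interference alignment gives $1/2$ [9], [10]. Alignment has been combined with joint decoding and with cooperation in [11], [12]. We combine it with the precancellation of [1], [8], so that the remaining half of every signal space stays available to eMBB traffic.

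### C. Contributions of this Work

- We determine the MG region of every network for unlimited $D$, in all four setups of [1] (Theorem 1).
- We prove a converse for finite $D$ that applies to any activity pattern. On planar networks of bounded degree, it shows that cutting the network into small groups is optimal up to constant factors in the loss and in $D$ (Theorem 2).
- We establish the phase transition of the hexagonal network, including its critical exponent (Theorem 3).
- We find the exact decay exponent of the loss when inactive receivers listen (Theorem 4). For $1/2<\rho<1$, listening reduces the number of rounds needed for a loss $\epsilon$ from order $1/\epsilon$ to order $\sqrt{\log(1/\epsilon)}$.

### D. Organization

Section II describes the model and Section III the coding scheme. Section IV treats general networks, Section V treats the hexagonal network, and Section VI concludes. Most proofs are in the appendices.

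### E. Notation

Power is denoted by $\mathsf P$ and probability by $\mathbb P$. We write $\mathsf H_{\mathcal O,\mathcal J}$ for the submatrix of $\mathsf H$ with rows $\mathcal O$ and columns $\mathcal J$. The set $N[\mathcal Z]$ consists of $\mathcal Z$ and its neighbors. The letters $c$ and $C$ denote positive constants that may change from line to line.

## II. Message Arrival and Communication Model

We use the model of [1]. A set $\mathcal K$ of $K$ cells contains one transmitter (Tx) and one receiver (Rx) per cell. Rx $k$ observes

$$Y_{k,t}=h_{k,k}X_{k,t}+\sum_{j\in\mathcal I_k}h_{j,k}X_{j,t}+Z_{k,t},\qquad t=1,\dots,n,$$

or $\mathbf Y=\mathsf H\mathbf X+\mathbf Z$ in vector form. The noises are independent standard Gaussians, and each input has average power at most $\mathsf P$. We assume that $k\notin\mathcal I_k$ and that some $\mathcal I_k$ is nonempty. Cooperation links of unlimited capacity form an undirected graph with neighbor sets $\mathcal N_k\supseteq\mathcal I_k$.

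Each cell belongs to the *active set* $\mathcal A$ independently with probability $\rho\in(0,1]$. Each active cell belongs to the *URLLC set* $\mathcal U$ independently with probability $\rho_f\in(0,1]$. Cells in $\mathcal U$ have a URLLC message, and inactive Txs send zero. There are two arrival models for eMBB messages.

- *Model 1:* every active cell has an eMBB message.
- *Model 2:* only the cells in $\mathcal A\setminus\mathcal U$ have one.

All terminals know the gains and the *pattern* $(\mathcal A,\mathcal U)$. URLLC messages have a common rate that does not depend on the pattern. The eMBB rates may depend on both the cell and the pattern.

There are $D_{\rm Tx}$ rounds of Tx-cooperation and $D_{\rm Rx}$ rounds of Rx-cooperation, with $D_{\rm Tx}+D_{\rm Rx}=D$. Since the links have unlimited capacity, this amounts to the following rules.

- The input of Tx $k$ is a function of its own URLLC message and of the eMBB messages within $D_{\rm Tx}$ hops.
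- Rx $k$ decodes its URLLC message from its own output.
- Rx $k$ decodes its eMBB message from the outputs within $D_{\rm Rx}$ hops.

With *Tx- and Rx-cooperation*, the split of $D$ may be chosen freely. With *Rx-cooperation only*, $D_{\rm Tx}=0$.

By default, inactive cells *sleep*, as in [1]. Hops then pass through active cells only, and the connected components of $\mathcal A$ are called *clusters*. In the *listening* mode, inactive cells observe their outputs and take part in the cooperation.

**Definition 1.** The MG of a reliably decoded message of rate $R(\mathsf P)$ is $\lim_{\mathsf P\to\infty}R(\mathsf P)/(\frac12\log\mathsf P)$. If URLLC messages have MG $u$, the per-user URLLC MG is $\mathsf S^{(\mathsf U)}=\rho\rho_fu$. The per-user eMBB MG $\mathsf S^{(\mathsf e)}$ is the expected sum of the eMBB MGs divided by $K$. The *MG region* is the closure of the set of achievable pairs.

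Our converses also hold with upper limits, which are used in [1]. As there are finitely many patterns, a code can be chosen separately for each.

**Definition 2.** Under Model 1, the *loss* $L(D,u)$ of a pattern is $|\mathcal A|$ minus the supremum of the sum of all MGs, when every URLLC message has MG $u$.

We assume throughout that the gains are *generic*. This means that they satisfy (1) below for every $d$, and that every minor of $\mathsf H$ that is a nonzero polynomial in the gains is nonzero. Lebesgue-almost all gains are generic. A square submatrix is then invertible exactly when its nonzero entries contain a perfect matching. In particular, every principal submatrix is invertible.

## III. Coding Scheme

### A. Constellations

We use the monomial constellations of real interference alignment [10], split according to the parity of the degree. Put $a_{j,k}=h_{j,k}/h_{k,k}$ for $j\in\mathcal I_k$, and let $\mathbf a$ be the vector of these numbers. Fix an integer $d$, and let $N$ be the number of monomials of degree at most $d+2$ in the $a_{j,k}$.

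By the Kleinbock–Margulis theorem [13], for almost every $\mathbf a$ there is $c>0$ such that

$$|f(\mathbf a)|\ge c\,\|f\|^{-N}\tag{1}$$

for every nonzero integer polynomial $f$ of degree at most $d+2$. Here $\|f\|$ is the largest absolute value of a coefficient.

Let $Q=\lfloor\mathsf P^{1/(2N+4)}\rfloor$. An *even symbol* is a polynomial of degree at most $d$ with coefficients in $\{0,\dots,Q-1\}$, all of whose monomials have even degree. *Odd symbols* are defined likewise.

### B. Encoding

Every active Tx $k$ has a stream of even symbols $U_k$. Some also have a stream of odd symbols $V_k$, which carries only eMBB data. For all other Txs, $V_k=0$. An active Tx forms the polynomial

$$x_k=U_k+V_k-\sum_{j\in\mathcal I_k}a_{j,k}V_j.\tag{2}$$

The last term is the *precancellation*. It requires one round of Tx-cooperation and is omitted when only Rxs cooperate. In both cases the odd part of $x_k$ is $V_k$. The input is $X_k=\gamma x_k(\mathbf a)$, where $\gamma=\sqrt{\mathsf P}/(CQ)$ meets the power constraint.

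### C. Decoding

The noiseless output of Rx $k$ is $h_{k,k}\gamma\,y_k(\mathbf a)$, where $y_k=x_k+\sum_{j\in\mathcal I_k}a_{j,k}x_j$. The polynomials $x_k$ and $y_k$ have degree at most $d+2$ and coefficients $O(Q)$. By (1), distinct possible values of $\gamma y_k(\mathbf a)$, or of $\gamma x_k(\mathbf a)$, differ by at least

$$c\sqrt{\mathsf P}\,Q^{-N-1}\ge cQ.$$

Either polynomial can therefore be detected in noise of fixed variance, with error probability tending to zero as $\mathsf P\to\infty$.

Multiplication by $a_{j,k}$ exchanges even and odd parts. So with precancellation, the even part of $y_k$ is exactly $U_k$. Without it, the even part is $U_k+\sum_ja_{j,k}V_j$.

### D. MG Analysis

Protect each stream by a random outer code with uniform symbols. By Fano's inequality, a stream that uses $N'$ monomials achieves MG $N'/(N+2)$. For both parities this tends to $1/2$ as $d\to\infty$. We have proved the following lemma.

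**Lemma 1.** *All streams can be given MG arbitrarily close to $1/2$, with these properties.*

1. *The even stream of Tx $k$ is decodable from $Y_k^n$ alone if precancellation is used, or if no Tx in $\mathcal I_k$ has an odd stream.*
2. *The odd stream of Tx $k$ is decodable from $X_k^n$ plus noise of fixed variance. Without precancellation, so is the even stream.*
3. *If no Tx in $\{k\}\cup\mathcal I_k$ has an odd stream, then the even stream of Tx $k$ determines $X_k^n$.*

## IV. General Networks

### A. Converse Bounds

The following bounds use genie arguments in the tradition of [14], [6], [15]. They are proved in Appendix A.

**Lemma 2.** *Let $k\in\mathcal U$ and $j\in\mathcal I_k\cap\mathcal A$. The messages that affect only the input of Tx $j$ have total MG at most $1-u$.*

**Lemma 3.** *Consider either mode and any split of $D$. Let $\mathcal T\subseteq\mathcal A$, and let $\mathcal O$ contain all cells within $D$ hops of $\mathcal T$. Then*

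$$L(D,u)\ge\dim\{\mathbf x_{\mathcal T}:\ \mathbf x\in\mathbb R^{\mathcal A},\ \mathsf H_{\mathcal O,\mathcal A}\mathbf x=0\}.$$

**Lemma 4.** *Let $\mathcal I_k=\mathcal N_k$ for all $k$. Suppose there are $\kappa$ vertex-disjoint active paths such that every starting cell is more than $D$ hops from every final cell. Then $L(D,u)\ge\kappa$.*

### B. Results with Unlimited Cooperation

Let $\Delta_j=|\{k:j\in\mathcal I_k\}|$ and

$$q=\frac1K\sum_{j\in\mathcal K}\left(1-(1-\rho\rho_f)^{\Delta_j}\right).$$

Let $\theta$ be the expected fraction of cells that lie in clusters contained in $\mathcal U$.

**Theorem 1 (Exact Region).** *For every network and unlimited $D$, the MG region consists of the nonnegative pairs that satisfy $u=\mathsf S^{(\mathsf U)}/(\rho\rho_f)\le1/2$ and the following inequality.*

| | Tx- and Rx-cooperation | Rx-cooperation only |
|---|---|---|
| Model 1 | $\mathsf S^{(\mathsf e)}+\mathsf S^{(\mathsf U)}\le\rho$ | $\mathsf S^{(\mathsf e)}+\mathsf S^{(\mathsf U)}\le\rho(1-qu)$ |
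| Model 2 | $\mathsf S^{(\mathsf e)}+\mathsf S^{(\mathsf U)}\le\rho-(1-u)\theta$ | $\mathsf S^{(\mathsf e)}\le\rho(1-\rho_f)(1-qu)$ |

*Proof:* See Appendix B-A. ∎

When both sides cooperate, URLLC traffic thus costs nothing in sum MG, in any network and up to the largest MG that it could achieve alone.

**Remark 1.** With Tx- and Rx-cooperation, the region for Model 2 exceeds the bound $\mathsf S^{(\mathsf e)}\le\rho(1-\rho_f)$ in [1, Corollary 2]. The encoders of [1] allow a URLLC Tx to carry eMBB data for other cells, which that bound does not account for. The bound is valid if each eMBB message is limited to MG 1.

### C. Results with $D$ Rounds on Planar Networks

Theorems 2–4 concern Model 1. They hold for every $u\in[0,1/2]$ with Tx- and Rx-cooperation, and for $u=0$ with Rx-cooperation only.

Let $\tau(r)$ be the smallest size of a set $\mathcal Z\subseteq\mathcal A$ such that any two cells connected in $\mathcal A\setminus\mathcal Z$ are at most $r$ hops apart in $\mathcal A$.

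**Theorem 2 (Planar Networks).** *There is a universal constant $C_0$ with the following property. If the sets $\mathcal I_k=\mathcal N_k$ form a planar graph of maximum degree $\Delta$, then for every pattern and every $D\ge2$,*

$$\tfrac13\,\tau(C_0D)\le L(D,u)\le\tfrac{\Delta+1}2\,\tau(D-2).$$

*Proof:* See Appendix B-B. ∎

## V. Hexagonal Network

### A. Network Model and Cooperation

Index the cells by $\mathbb Z^2$, with

$$\mathcal I_k=\mathcal N_k=k+\{\pm(1,0),\pm(0,1),\pm(1,1)\},$$

and restrict the network to $\mathcal K=\{0,\dots,m-1\}^2$. The *per-user loss* is

$$\Lambda(D)=\liminf_{m\to\infty}\ \mathbb E[L(D,u)]/m^2.$$

Thus $\rho-\Lambda(D)$ is the largest per-user sum MG with $D$ rounds. Our bounds also hold for the upper limit, and they do not depend on $u$ or $\rho_f$.

### B. Results with Sleeping Cells

On the infinite lattice, the active cells form site percolation on the triangular lattice. The *diameter* of a cluster is measured in hops inside it. Let $\mathcal C$ be the cluster of the origin. For $\rho\le1/2$, the number per cell of clusters of diameter greater than $D$ is

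$$\nu(D)=\mathbb E\left[\frac{\mathbb 1\{0\in\mathcal A,\ \operatorname{diam}\mathcal C>D\}}{|\mathcal C|}\right].$$

At $\rho=1/2$, shortest active paths across distance $n$ have length $n^{\beta+o(1)}$. The existence of $\beta$ was recently proved in [16]. It satisfies $1<\beta<4/3$ [17], [18], and simulations give $\beta\approx1.13$.

**Theorem 3 (Phase Transition).** *Let inactive cells sleep. For fixed $\rho$, as $D\to\infty$,*

$$\Lambda(D)=\begin{cases}e^{-\Theta(D)},&\rho<1/2,\\ D^{-2/\beta+o(1)},&\rho=1/2,\\ \Theta(1/D),&\rho>1/2.\end{cases}$$

*Moreover, there is a universal constant $C$ such that for all $\rho\le1/2$ and $D\ge10$,*

$$\nu(D)\le\Lambda(D)\le C\,\nu(D-2)\log^2\frac2{\nu(D-2)}.\tag{3}$$

*Proof:* See Appendix C. Only the exponent at $\rho=1/2$ relies on [16]. ∎

### C. Results with Listening Cells

**Theorem 4 (Exact Exponent).** *Let inactive cells listen. For fixed $\rho\in(0,1)$, as $D\to\infty$,*

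$$\Lambda(D)=\rho^{\frac75D^2+O(D\log D)}.$$

*Proof:* See Appendix D. ∎

The constant comes from a sharp unique continuation principle. Suppose that an input vector is nonzero at a cell but produces zero output at every Rx within distance $D$ of that cell. We show that it occupies at least $\frac75D^2-O(D)$ cells, and that this bound is attained. Related principles for discrete harmonic functions and Schrödinger operators appear in [19], [20].

### D. Numerical Analysis

In the large hexagonal network, $q=1-(1-\rho\rho_f)^6$. Take $\rho=0.8$ and $\rho_f=0.6$, as in [1]. Theorem 1 raises the largest URLLC per-user MG from $0.16$ to $0.24$. With Rx-cooperation only and $\mathsf S^{(\mathsf U)}=0.16$, the optimal eMBB per-user MG is $0.379$ under Model 1 and $0.215$ under Model 2. The schemes of [1] achieve $0.182$ and $0.137$.

Theorems 3 and 4 give the number of rounds needed to come within $\epsilon$ of the full sum MG, as $\epsilon\to0$.

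| Inactive cells | Activity | Rounds needed |
|---|---|---|
| sleep | $\rho<1/2$ | $\Theta(\log(1/\epsilon))$ |
| sleep | $\rho=1/2$ | $\epsilon^{-\beta/2+o(1)}$ |
| sleep | $\rho>1/2$ | $\Theta(1/\epsilon)$ |
| listen | $\rho<1$ | $(1+o(1))\sqrt{\dfrac{5\log(1/\epsilon)}{7\log(1/\rho)}}$ |

## VI. Conclusions and Outlook

With unlimited cooperation, the mixed-delay MG region of every network has a closed form. With limited cooperation, the hexagonal network differs from a linear one. Once more than half of the cells are active, sleeping cells no longer break the network apart, and every code loses an MG of order $1/D$. Keeping the inactive receivers awake removes this obstacle.

The constant in the $\Theta(1/D)$ law remains open. So does the finite-$D$ behavior under Model 2, and under Rx-cooperation only with $u>0$. Our scheme for $u>0$ needs precise channel knowledge and very high power, so versions of these results at moderate power would be valuable.

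## Appendix A: Proofs of Lemmas 2–4

Fix a pattern and a code. Let $M$ be the collection of all messages, and let $Y_{\mathcal O}$ be the output sequences in $\mathcal O$. Suppose that a subcollection $W$ determines all inputs outside a set $\mathcal J$. We claim that for $\mathcal O\subseteq\mathcal O'$ and $\mathsf P\ge1$,

$$I(M;Y_{\mathcal O'}\mid Y_{\mathcal O},W)\le\left(\operatorname{rank}\mathsf H_{\mathcal O',\mathcal J}-\operatorname{rank}\mathsf H_{\mathcal O,\mathcal J}\right)\frac n2\log\mathsf P+Cn,\tag{4}$$

where $C$ depends only on $\mathsf H$.

To see this, add the Rxs of $\mathcal O'\setminus\mathcal O$ one at a time. Rx $v$ contributes $h(Y_v\mid\text{earlier outputs},W)-h(Z_v)$, which is always at most $\frac n2\log\mathsf P+Cn$. If its row does not increase the rank, then $Y_v$ is a function of $W$ and the earlier outputs, plus Gaussian noise of fixed variance. Its contribution is then at most $Cn$. This proves (4).

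*Proof of Lemma 2.* Let the messages in question have total rate $R$. Let $W$ contain all other messages except the URLLC message $M_k^{(\mathsf U)}$, whose rate is $R^{(\mathsf U)}$. By Fano's inequality,

$$n(R+R^{(\mathsf U)})\le I(M;Y_k\mid W)+H(M_k^{(\mathsf U)}\mid Y_k)+I(M;Y_{\mathcal K}\mid Y_k,W,M_k^{(\mathsf U)})+o(n).$$

The first term is at most $\frac n2\log\mathsf P+Cn$, and the second is $o(n)$. The third is at most $Cn$ by (4) with $\mathcal J=\{j\}$, because $h_{j,k}\ne0$. ∎

*Proof of Lemma 3.* Let $W$ be the messages of the cells within $D_{\rm Tx}$ hops of $\mathcal T$. They determine the inputs in $\mathcal T$, and they are decodable from $Y_{\mathcal O}$. Moreover,

$$I(M;Y_{\mathcal K})\le I(M;Y_{\mathcal O})+H(W\mid Y_{\mathcal O})+I(M;Y_{\mathcal K}\mid Y_{\mathcal O},W).$$

By Fano's inequality and (4), the sum MG is at most

$$\operatorname{rank}\mathsf H_{\mathcal O,\mathcal A}+|\mathcal A\setminus\mathcal T|-\operatorname{rank}\mathsf H_{\mathcal O,\mathcal A\setminus\mathcal T}.$$

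Hence $L\ge\dim\ker\mathsf H_{\mathcal O,\mathcal A}-\dim\ker\mathsf H_{\mathcal O,\mathcal A\setminus\mathcal T}$, which is the stated dimension. ∎

*Proof of Lemma 4.* Let $\mathcal T$ be the set of starting cells, and let $\mathcal O$ be $\mathcal A$ without the final cells. Match each Rx of $\mathcal O$ that lies on a path to the next Tx on that path. Match every other Rx of $\mathcal O$ to its own Tx. This perfect matching shows that $\mathsf H_{\mathcal O,\mathcal A\setminus\mathcal T}$ is invertible. So every $\mathbf x_{\mathcal T}\in\mathbb R^\kappa$ extends to a kernel vector, and Lemma 3 applies. ∎

## Appendix B: Proofs of Theorems 1 and 2

### A. Proof of Theorem 1

*Converse.* With positive probability, two URLLC cells $j,k$ satisfy $j\in\mathcal I_k$. Lemma 2 then gives $u\le1/2$.

By (4), each cluster has sum MG at most its size. Under Model 2, a cluster contained in $\mathcal U$ has sum MG equal to $u$ times its size. Taking expectations gives the bounds for Tx- and Rx-cooperation.

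Without Tx-cooperation, the messages of cell $j$ affect only its own input. Their total MG is at most 1 by (4). By Lemma 2 it is at most $1-u$ if Tx $j$ interferes at a URLLC Rx. This event has probability $1-(1-\rho\rho_f)^{\Delta_j}$ and is independent of the state of cell $j$. Summing over $\mathcal A$ under Model 1, and over $\mathcal A\setminus\mathcal U$ under Model 2, gives the other two bounds.

*Achievability.* The bounds are linear in $u$, so by time-sharing it suffices to treat $u=0$ and $u=1/2$.

For $u=0$, each Rx inverts the channel matrix of its cluster. Every Tx that has eMBB data then achieves MG 1. With Tx-cooperation, one eMBB message can be split among all Txs of its cluster. This meets all four bounds.

For $u=1/2$, apply Lemma 1 with the URLLC messages on even streams. With Tx-cooperation, use precancellation. In each cluster that contains an eMBB message, fill all remaining streams with eMBB data, which is decoded by Lemma 1 after inverting the cluster's channel. Such a cluster achieves a sum MG equal to its size.

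Without Tx-cooperation, a Tx that interferes at a URLLC Rx sends no odd stream. Each Tx with an eMBB message places it on its remaining streams. This meets each single-cell bound used in the converse. ∎

### B. Proof of Theorem 2

*Upper bound.* Let $\mathcal Z$ attain $\tau(D-2)$, and take $D_{\rm Tx}=1$. Apply Lemma 1 with precancellation, giving odd streams to the active cells outside $N[\mathcal Z]$. Even streams carry the URLLC messages and are filled up with eMBB data.

Each even stream is decodable at its own Rx. By property 3, the input of each cell of $\mathcal Z$ can be recovered from that cell's output. An Rx outside $\mathcal Z$ obtains, in $D-1$ rounds, the outputs of its component of $\mathcal A\setminus\mathcal Z$ and of the cells of $\mathcal Z$ adjacent to it. It subtracts the inputs of the latter, inverts the channel of the component, and decodes its odd stream. The loss is at most $|N[\mathcal Z]|/2\le(\Delta+1)|\mathcal Z|/2$.

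With Rx-cooperation only and $u=0$, silence $\mathcal Z$ and invert. The loss is at most $|\mathcal Z|$.

*Lower bound.* Planar graphs have Assouad–Nagata dimension at most 2 [21], [22]. That is, for a universal $c$ and every $r>0$, each planar graph is covered by three families of sets of diameter at most $cr$, where distinct sets in one family are more than $r$ apart. Apply this to the active graph with $r=2D+1$.

Let $\mathcal S_i$ be the union of family $i$, and let $\mathcal T_i$ be the set of active cells more than $D$ hops from $\mathcal S_i$. By Lemma 4 and Menger's theorem, some set $\mathcal Z_i$ of at most $L(D,u)$ cells meets every active path from $\mathcal S_i$ to $\mathcal T_i$.

Each component of $\mathcal A\setminus(\mathcal Z_1\cup\mathcal Z_2\cup\mathcal Z_3)$ meets some $\mathcal S_i$, and hence avoids $\mathcal T_i$. The $D$-neighborhoods of distinct sets in family $i$ are disjoint and non-adjacent, so the component lies in one of them. Its cells are at most $c(2D+1)+2D$ hops apart. Thus $\tau((3c+2)D)\le3L(D,u)$. ∎

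## Appendix C: Proof of Theorem 3

### A. Tools from Percolation

We use the Harris–FKG and BK inequalities and the following classical facts [23].

- For $\rho<1/2$, the size of $\mathcal C$ has an exponential tail.
- For $\rho\le1/2$, all clusters are finite. An annulus of fixed shape contains a surrounding inactive circuit with probability at least $c$, uniformly in its scale and in $\rho$. At $\rho=1/2$, the same holds for active circuits and crossings. These are the Russo–Seymour–Welsh (RSW) bounds.
- The set $\mathcal K$ has an active left-right crossing unless it has an inactive top-bottom crossing.

A *box of side $\ell$* is a set $b=\ell z+\{0,\dots,\ell-1\}^2$ with $z\in\mathbb Z^2$. Let $3b$ and $9b$ be the concentric squares of sides $3\ell$ and $9\ell$. Let $N_b$ be the largest number of disjoint active paths from $b$ to the complement of $3b$. For $\rho\le1/2$, RSW and BK give

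$$\mathbb P(N_b\ge k)\le e^{-ck}.\tag{5}$$

### B. The Case $\rho>1/2$

By [24], deleting $O(K/r)$ edges from a planar graph with at most $K$ vertices leaves components whose vertices are within distance $r$ in the original graph. Deleting one endpoint of each such edge gives $\tau(D-2)\le CK/D$. So $\Lambda(D)\le C/D$ by Theorem 2.

For the lower bound, let $\kappa$ be the largest number of disjoint active left-right crossings of $\mathcal K$. We recall the sprinkling argument of [25]. Fix $\rho'\in(1/2,\rho)$, and erase each active cell independently with probability $1-\rho'/\rho$. The resulting pattern lacks a crossing with probability at most $me^{-c_1m}$.

If $\kappa\le cm$, then by Menger's theorem some set of at most $cm$ cells meets all crossings. All of these cells are erased with probability at least $(1-\rho'/\rho)^{cm}$. For small enough $c$, it follows that

$$\mathbb P(\kappa\le cm)\le me^{-c_1m}(1-\rho'/\rho)^{-cm}\to0.$$

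Take $\lfloor m/(D+2)\rfloor$ consecutive strips of $D+2$ columns. Each crossing of $\mathcal K$ contains a crossing of each strip. Orient these rightward and leftward in alternate strips. Modulo $2D+4$, they start in columns $0$ or $-1$ and end in columns $D+1$ or $D+2$. Lemma 4 gives $L\ge\kappa\lfloor m/(D+2)\rfloor$, so $\Lambda(D)\ge c/(D+2)$.

### C. Proof of (3)

*Lower bound.* In each cluster of diameter greater than $D$, choose a path whose ends are more than $D$ hops apart. Different clusters are infinitely many hops apart. By Lemma 4, the loss is at least the number of these clusters, whose expectation is at least $(\nu(D)-o(1))K$.

*Upper bound.* Work on the infinite lattice and put $\nu=\nu(D-2)$. Call a box $b$ *bad* if two cells joined by an active path inside $3b$ are more than $D-2$ hops apart in $\mathcal A$.

Given the states in $3b$, badness is a decreasing event in the other states. So is the existence of a surrounding inactive circuit in $9b\setminus3b$. By FKG and RSW, both occur with probability at least $c\,\mathbb P(b\text{ bad})$. When both occur, $9b$ contains an entire cluster of diameter greater than $D-2$. The expected number of such clusters is at most $81\ell^2\nu$. Therefore

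$$\mathbb P(b\text{ bad})\le C\ell^2\nu.\tag{6}$$

Consider the nested boxes of sides $1,2,4,\dots,\ell_*$, where $\nu^{-1/2}\le\ell_*<2\nu^{-1/2}$. By Menger's theorem, for each $b$ there is a set $\mathcal Z_b$ of $N_b$ active cells that meets every active path from $b$ out of $3b$. Let $\mathcal Z$ be the union of $\mathcal Z_b$ over all boxes that have side $\ell_*$ or have a bad parent.

Boxes of side 1 are not bad, since $D-2\ge8$. For $v\in\mathcal A\setminus\mathcal Z$, let $b$ be the largest box containing $v$ that is not bad. Then $\mathcal Z_b\subseteq\mathcal Z$, so the component of $v$ in $\mathcal A\setminus\mathcal Z$ lies inside $3b$. Its cells are thus at most $D-2$ hops apart.

Boxes of side $\ell_*$ contribute at most $C\nu$ to the density of $\mathcal Z$. For a smaller box of side $\ell$, take $k=C\log(2/\nu)$. By (5) and (6),

$$\mathbb E[N_b;\ \text{parent bad}]\le k\,\mathbb P(\text{parent bad})+\mathbb E[N_b;\ N_b>k]\le C\ell^2\nu\log(2/\nu).$$

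Divide by $\ell^2$ and sum over the $O(\log(2/\nu))$ scales. The density of $\mathcal Z$ is at most $C\nu\log^2(2/\nu)$.

Finally, restrict $\mathcal Z$ to $\mathcal K$ and add the $o(K)$ active cells within distance $D$ of its boundary. All the short connecting paths then lie in $\mathcal K$, and Theorem 2 gives (3).

### D. The Case $\rho<1/2$

A straight line of $D+2$ cells has $2D+8$ neighbors. Hence

$$\rho^{D+2}(1-\rho)^{2D+8}\le\nu(D)\le\mathbb P(|\mathcal C|>D)\le e^{-cD}.$$

Now apply (3).

### E. The Case $\rho=1/2$

By (3), it suffices to show that $\nu(D)=D^{-2/\beta+o(1)}$.

Let $R(v,n)=v+[-n,n]^2$, and fix a small $\epsilon>0$. Call $v$ *$n$-atypical* if its hop distance to $\partial R(v,n)$ is finite but lies outside $[n^{\beta-\epsilon},n^{\beta+\epsilon}]$. Let $\mathbb P_\infty$ be the limit of $\mathbb P(\,\cdot\mid0\leftrightarrow\partial R(0,n'))$ as $n'\to\infty$, where $\leftrightarrow$ denotes connection by an active path. This is the law of the incipient infinite cluster. By [16, Corollary 1.3], for every $\alpha>0$,

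$$\mathbb P_\infty(0\text{ is }n\text{-atypical})=O(n^{-\alpha}).\tag{7}$$

We first show that (7) also holds under $\mathbb P$. Fix states in $R(0,n)$ that make the origin $n$-atypical, and a boundary cell $x$ connected to the origin. Consider the event that $x$ is joined to $\partial R(0,3n)$ outside $R(0,n)$, and that $R(0,3n)\setminus R(0,2n)$ has a surrounding active circuit. Chaining $O(\log n)$ RSW crossings by FKG shows that this event has probability at least $n^{-C}$.

If in addition $\partial R(0,2n)\leftrightarrow\partial R(0,n')$, then $0\leftrightarrow\partial R(0,n')$. By FKG, the conditional probability of the latter is at least $n^{-C}\mathbb P(0\leftrightarrow\partial R(0,n'))$. So the $\mathbb P$-probability of being atypical is at most $n^C$ times its $\mathbb P_\infty$-probability, as required.

*Lower bound.* Take $n=\lceil(2D)^{1/(\beta-\epsilon)}\rceil$. By RSW and (7), the following three events hold together with probability at least $c$:

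- an active path joins $\partial R(0,n)$ to $\partial R(0,2n)$;
- $R(0,3n)\setminus R(0,2n)$ has a surrounding inactive circuit;
- no cell of $R(0,n)$ is $n$-atypical.

Then $R(0,3n)$ contains a cluster of diameter at least $n^{\beta-\epsilon}>D$. Hence $\nu(D)\ge cn^{-2}$.

*Upper bound.* Put $n_0=\lfloor D^{1/(\beta+2\epsilon)}\rfloor$. Call the diameter of a cluster in the maximum norm its *span*. A cluster of span at least $4n_0$ contributes a path to $N_b$ for some box of side $n_0$. By (5), there are at most $Cn_0^{-2}$ such clusters per cell.

Any other cluster of diameter greater than $D$ has span in $[4n,8n)$, for a power of two $n$ with $c\sqrt D\le n\le n_0$. Suppose that $\mathcal C$ is such a cluster. It lies in $R(0,8n)$, and each of its cells $v$ is connected to $\partial R(v,2n)$.

If no cell of $R(0,8n)$ is $2n$-atypical, each of these connections needs at most $(2n)^{\beta+\epsilon}$ hops. Choose cells along a shortest path of length $D$, spaced just over $2(2n)^{\beta+\epsilon}$ apart. There are at least $cn_0^\epsilon$ of them, and their shortest connections are disjoint. So $N_b\ge cn_0^\epsilon$ for one of the boundedly many boxes of side $n$ that meet $R(0,8n)$.

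By (5) and (7), the probability that $\mathcal C$ is of this kind decays faster than any power of $D$. There are $O(\log D)$ values of $n$, so $\nu(D)\le Cn_0^{-2}$. Letting $\epsilon\to0$ completes the proof. ∎

## Appendix D: Proof of Theorem 4

### A. Reduction to Hidden Inputs

Let $B_r$ be the lattice ball of radius $r$ about the origin. It has $3r^2+3r+1$ cells. Put

$$\mathcal X=\{\mathbf x\in\mathbb R^{B_{D+1}}:\ \mathsf H_{B_D,B_{D+1}}\mathbf x=0\}.$$

This space has dimension $6(D+1)$. Call the origin *hidden* if some $\mathbf x\in\mathcal X$ supported on $\mathcal A$ has $x_0\ne0$, and let $\pi(D)$ be the probability of this event. By genericity, every cell far from the boundary is hidden with the same probability. We claim that

$$\frac{\pi(D)}{(2D+3)^2}\le\Lambda(D)\le\pi(D-1).\tag{8}$$

If an active cell is not hidden at radius $D-1$, its input is a linear combination of the noiseless outputs within that radius. Apply Lemma 1 with precancellation, and give odd streams to exactly these cells. With Rx-cooperation only and $u=0$, silence the other cells instead. This proves the upper bound.

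For the lower bound, let $\mathcal T$ be the hidden cells of $(2D+3)\mathbb Z^2$ that are far from the boundary. Each supplies a vector supported within distance $D+1$ of it. The output of this vector vanishes within distance $D$ of every cell of $\mathcal T$. Lemma 3 gives $L\ge|\mathcal T|$, which proves (8).

Call the zero set of a vector in $\mathcal X$ a *flat*. The origin is hidden exactly when the complement in $B_{D+1}$ of some flat $F\not\ni0$ is entirely active. We will prove:

- (F1) There are $e^{O(D\log D)}$ flats.
- (F2) The largest flat that avoids the origin has $\frac85D^2+O(D)$ cells.

A union bound then gives $\pi(D)\le\rho^{\frac75D^2-O(D\log D)}$, and a single largest flat gives $\pi(D)\ge\rho^{\frac75D^2+O(D)}$. With (8), this proves the theorem.

### B. Polygons

For a point $(a,b)$, put $(\phi_0,\dots,\phi_5)=(a,\,b,\,b-a,\,-a,\,-b,\,a-b)$, with indices modulo 6. Then $B_r=\{\phi_i\le r\text{ for all }i\}$.

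A *polygon* is a nonempty set $\Pi=\{\phi_i\le g_i\text{ for all }i\}$, possibly degenerate, where each bound $g_i$ is attained. Its side lengths, perimeter and area are

$$\ell_i=g_{i-1}+g_{i+1}-g_i,\qquad p=\sum_i\ell_i=\sum_ig_i,\qquad A=\tfrac12\sum_ig_i\ell_i.$$

A lattice polygon has $A+p/2+1$ cells. The set $N[\Pi]$ is the polygon with bounds $g_i+1$, so $|N[\Pi]|-|\Pi|=p+6$. The *hull* of a set is the smallest polygon that contains it.

### C. Structure of Flats

The rank formula in the next proof is a standard property of strict gammoids [26]. The filling of polygons resembles the growth of rectangles in bootstrap percolation [27].

For $F\subseteq B_{D+1}$, let $\mathcal X_F$ be the space of vectors in $\mathcal X$ that vanish on $F$, and let $\operatorname{rk}F$ be its codimension in $\mathcal X$. This rank is monotone and subadditive. The common zeros of $\mathcal X_F$ form a flat that contains $F$ and has the same rank.

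Let $F^\circ=\{v:N[v]\subseteq F\}$. Once the coordinates in $F$ are set to zero, the equations at the cells of $F^\circ$ become void. Counting the remaining equations and unknowns gives

$$\operatorname{rk}F\le|F|-|F^\circ|,\tag{9}$$

with equality if those equations are independent. In particular, $\operatorname{rk}N[\Pi]\le p+6$ for every polygon $\Pi\subseteq B_D$.

**Lemma 5.** *Let $F$ be a flat. The components $\Pi_j$ of $F^\circ$ are polygons, and the sets $N[\Pi_j]$ are disjoint. If $f$ cells of $F$ lie outside these sets, then*

$$\operatorname{rk}F=f+\sum_j(p_j+6)\le6(D+1).\tag{10}$$

*The total perimeter of any subfamily of the $\Pi_j$ is at most the perimeter of the hull of its union.*

*Proof. Step 1: equality holds in (9).* Otherwise, by genericity, the non-void equations violate Hall's matching condition. A minimal violating set consists of $w\ge2$ equations in exactly $w-1$ unknowns, and these unknowns can be matched to $w-1$ of the equations. They therefore vanish on $\mathcal X_F$. But they lie outside the flat $F$, a contradiction.

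*Step 2: filling.* Let $v,w\in F^\circ$ be at distance 2, and let $z$ be a common neighbor. Then $z\in B_D$, and $N[v]\cup N[w]$ contains at least six of the seven cells of $N[z]$. The equation at $z$ forces the seventh coordinate to vanish, so $z\in F^\circ$. Distinct components are thus at distance at least 3, and their neighborhoods are disjoint.

*Step 3: components are polygons.* Take a shortest path inside a component $\Pi$ between two of its cells. In the regular drawing of the lattice, consecutive steps turn by at most $60^\circ$. By Step 2, two consecutive steps that form a $60^\circ$ turn can be swapped without leaving $\Pi$.

If three directions occurred, the path would contain a block $d_-\,d\cdots d\,d_+$, where $d_-$ and $d_+$ are the two directions adjacent to $d$. Swapping $d_-$ forward would create a $120^\circ$ turn and hence a shortcut. So the path uses at most two adjacent directions. Swapping then shows that $\Pi$ contains the whole parallelogram spanned by the path.

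Now let $z\notin\Pi$, and consider the six closed $60^\circ$ lattice sectors at $z$. By the parallelogram property, $\Pi$ does not meet two opposite sectors. Since $\Pi$ is connected, the sectors that it meets are consecutive. It therefore misses three consecutive sectors, whose union is a half-plane $\{\phi_i\ge\phi_i(z)\}$. Thus $z$ lies outside the hull of $\Pi$, and $\Pi$ is a polygon.

*Step 4.* Steps 1–3 give (10). Let a subfamily $J$ have a hull $\Pi_J$ of perimeter $p_J$. Cover $F$ by $N[\Pi_J]$, the sets $N[\Pi_j]$ with $j\notin J$, and $f$ single cells. Subadditivity gives

$$\operatorname{rk}F\le p_J+6+\sum_{j\notin J}(p_j+6)+f.$$

Comparison with (10) gives $\sum_{j\in J}p_j\le p_J$. ∎

By (10), a flat is a union of at most $6(D+1)$ polygons. Each has at most $(2D+3)^6$ possibilities, which proves (F1). Also by (10), $|F|=\sum_jA_j+O(D)$.

### D. Upper Bound in (F2)

Let $0\notin F$. Scale by $1/D$ and order the polygons so that $p_1\ge p_2\ge\cdots$. All their bounds $g_i$ are at most 1. After a rotation, $g_0(\Pi_1)\le0$. Lemma 5 gives

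$$\sum_jp_j\le6,\qquad p_2\le\sum_i\big(g_i(\Pi_2)-g_i(\Pi_1)\big)^+,\tag{11}$$

where $p_2=0$ if there is only one polygon. We show that $\sum_jA_j\le8/5$.

A polygon of width $w=g_0+g_3=\ell_1+\ell_2=\ell_4+\ell_5$ has area

$$A=\tfrac12(\ell_0+\ell_3)w+\tfrac12(\ell_1\ell_2+\ell_4\ell_5)=\ell_3w+\tfrac12(w^2-\ell_1^2-\ell_5^2).$$

Since $p=\ell_0+\ell_3+2w$, these two expressions give

$$A\le\frac{pw}2-\frac{3w^2}4\le\frac{p^2}{12},\qquad A\le(p-\ell_0)w-\frac{3w^2}2\le\frac{(p-\ell_0)^2}6.\tag{12}$$

If $p_1\le3$, the total area is at most $6p_1/12\le3/2$. If $3\le p_1\le4$, we use that $\Pi_1$ has width at most 1. The total area is then at most

$$\frac{p_1}2-\frac34+\frac{(6-p_1)^2}{12}\le\frac{19}{12}<\frac85.$$

Now let $p_1>4$. Put $\varepsilon_0=-g_0(\Pi_1)$ and $\varepsilon_i=1-g_i(\Pi_1)$ for $i\ne0$. These numbers are nonnegative, and their sum is $\sigma=5-p_1<1$. Write $\sigma=s+t+e$, where

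$$s=\max(\varepsilon_1,\varepsilon_5),\qquad t=\min(\varepsilon_1,\varepsilon_5),\qquad e=\varepsilon_0+\varepsilon_2+\varepsilon_3+\varepsilon_4.$$

Expanding the area formula gives

$$\tfrac32-A_1=\varepsilon_0+e+\tfrac12\sum_i\varepsilon_i^2-\sum_i\varepsilon_i\varepsilon_{i+1}\ \ge\ \frac{s^2+t^2}2+e\left(1-s-\frac e4\right).\tag{13}$$

Here we used $\varepsilon_0(\varepsilon_1+\varepsilon_5)\le\varepsilon_0$, $\ \varepsilon_1\varepsilon_2+\varepsilon_4\varepsilon_5\le se$, and $\varepsilon_3(\varepsilon_2+\varepsilon_4)\le e^2/4$. The other polygons have total perimeter at most $1+\sigma$.

*Case 1: $p_2\le1+s+e$.* By convexity, $\sum_{j\ge2}p_j^2\le(1+s+e)^2+t^2$. With (12) and (13),

$$\sum_jA_j\le\frac85-\frac5{12}\left(s-\frac15\right)^2+\frac{e(7s+2e-5)}6.$$

Since $e\le1-s$, the last term is nonpositive when $s\le3/5$. When $s>3/5$, it is at most $(1-s)(5s-3)/6\le1/30$, while the subtracted square term is at least $1/15$. So the total is at most $8/5$.

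*Case 2: $p_2>1+s+e$.* The $i$-th term of the second sum in (11) is at most $1-g_i(\Pi_1)$, and these bounds add up to $1+\sigma$. Since $p_2>1+\sigma-t$, the terms $i=1$ and $i=5$ are both positive. Moreover, $g_1(\Pi_2)+g_5(\Pi_2)\le1+\ell_0(\Pi_2)$. So (11) gives $p_2\le\ell_0(\Pi_2)+\sigma$, and (12) gives $A_2\le\sigma^2/6$.

The remaining polygons have total perimeter at most $t\le1/2$, and thus total area at most $1/48$. By (13), $\frac32-A_1\ge(s^2+t^2+e^2)/2\ge\sigma^2/6$. The total area is at most $3/2+1/48<8/5$.

### E. Lower Bound in (F2)

Let $D$ be large, $s=\lceil D/5\rceil$ and $r=\lfloor D/5\rfloor-1$. Let $\Pi_1$ be the polygon with bounds

$$(g_0,\dots,g_5)=(-2,\ D-2-s,\ D,\ D,\ D,\ D-2).$$

It is roughly half of $B_D$ with one corner removed. Let $\Pi_2$ be the ball of radius $r$ about $(D-r,D-r)$, and put $F=N[\Pi_1]\cup N[\Pi_2]$. This union is disjoint and avoids the origin, and

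$$|F|=\left(\frac32-\frac1{50}+\frac3{25}\right)D^2+O(D)=\frac85D^2+O(D).$$

It remains to show that $F$ is a flat. Let $\bar F$ be the flat of common zeros of $\mathcal X_F$. Since $p_1=5D-6-s$ and $p_2=6r$,

$$\operatorname{rk}\bar F=\operatorname{rk}F\le p_1+p_2+12\le6D.$$

The hull of $\Pi_1\cup\Pi_2$ has perimeter $6D-2$. If both polygons lay in one component of $\bar F^\circ$, then (10) would give $\operatorname{rk}\bar F\ge6D+4$. So they lie in different components.

Enlarging a polygon strictly increases its perimeter. By (10), these two components are therefore exactly $\Pi_1$ and $\Pi_2$, there are no others, and $f=0$. Hence $\bar F=F$. This proves (F2) and Theorem 4. ∎
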